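\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Fl}{{\mathrm{Fl}}}
\newcommand{\IC}{{\mathrm{IC}}}
\newcommand{\ch}{{\mathrm{ch}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\K}{{\mathcal{K}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Factorizing the dot action on Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tymoczko's dot action makes the intersection cohomology of a regular semisimple Lusztig variety $Y_w$ into a graded representation of $S_n$. A conjecture of Haiman predicts that it is a sum of Young permutation representations. We prove that if $w$ has $r$ decreasing runs then, for every $k \leq r$, it is a sum of induction products of two Specht modules with at most $k$ and at most $r-k$ rows. We show that for Lusztig varieties in partial flag varieties, Haiman's positivity is equivalent to positivity in ribbon Schur functions. We also show that ungraded positivity passes from a partition to all of its dilations. The conjecture itself remains open.
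\end{abstract}
\maketitle

\section{Introduction}

Tymoczko \cite{Ty} let $S_n$ act on the equivariant cohomology of the flag variety by moving flags and permuting the coordinates of the torus at the same time. The resulting representations on the ordinary cohomology of Schubert varieties are trivial. The same construction, now called the dot action, gives nontrivial representations once the Schubert condition is imposed on a flag and its image under a matrix.

Let $s$ be an invertible diagonal matrix with distinct eigenvalues. The Lusztig variety $Y_w(s)$ consists of the flags $F$ for which the relative position of $F$ and $sF$ is at most $w$. Write the graded Frobenius characteristic of its intersection cohomology in the basis of complete symmetric functions:
\begin{equation} \label{h expansion}
\ch(w) = \sum_{\lambda \vdash n} c_\lambda(w)\, h_\lambda .
\end{equation}
The polynomials $c_\lambda(w)$ are the monomial characters of the Hecke algebra evaluated on the Kazhdan-Lusztig basis. Haiman conjectured that their coefficients are nonnegative and unimodal \cite[Conjecture 2.1]{Ha}.

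When $w$ avoids $312$, the representation is the cohomology of a Hessenberg variety and encodes a chromatic quasisymmetric function \cite{SW}, \cite{BC}. In that case positivity was proven at $q=1$ by Hikita \cite{Hi} and in each degree in \cite{O}. McNulty proved the conjecture for all $w$ when $\lambda$ is a hook \cite{M1} and verified it for $n \leq 10$ \cite{M2}. For general $w$, Haiman proved that $\ch(w)$ is Schur-positive.

This paper does not prove Haiman's conjecture. It proves one consequence of the conjecture for all $w$, a reduction, and some new ungraded cases. In the statement, $\ch(A)$ is the analog of $\ch(w)$ for a relative position $A$ of two partial flags of the same type.

\begin{theorem} \label{main}
\begin{enumerate}
\item \label{factor} Suppose the word $w(1)\cdots w(n)$ has $r$ maximal decreasing runs. For each $0 \leq k \leq r$ there are polynomials $a_{\rho\sigma} \in \N[q]$ with
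\[\ch(w) = \sum_{\ell(\rho) \leq k, \; \ell(\sigma) \leq r-k} a_{\rho\sigma}\, s_\rho s_\sigma .\]
\item \label{ribbon} The functions $\ch(A)$, for all $n$ and $A$, are $h$-positive if and only if they are all nonnegative combinations of ribbon Schur functions. At $q=1$ the same equivalence holds for the functions $\ch(w)$ alone.
\item \label{dilate} Suppose $\lambda \vdash m$ and $c_\lambda(u) \geq 0$ at $q=1$ for all $u \in S_m$. Then $c_{e\lambda}(w) \geq 0$ at $q=1$ for all $e \geq 1$ and $w \in S_{em}$, where $e\lambda = (e\lambda_1,e\lambda_2,\ldots)$.
\end{enumerate}
\end{theorem}

Haiman's conjecture says that $\ch(w)$ is a sum of products of $r$ one-row Schur functions. Part \ref{factor} makes any one of the $r-1$ cuts needed to reach such a product. The case $k=0$ is Haiman's theorem with a bound on the number of rows. Part \ref{ribbon} replaces $h$-positivity by a condition that is much weaker for a single function. For instance, every product of hook Schur functions is a sum of ribbons. Part \ref{dilate} combines with \cite{M1} and \cite{M2} to give the following.

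\begin{corollary}
Let $\lambda \vdash n$ and let $e$ be the greatest common divisor of its parts. If $n \leq 10e$, or if $\lambda = (ae,e,\ldots,e)$, then $c_\lambda(w) \geq 0$ at $q=1$ for every $w \in S_n$.
\end{corollary}

This includes the infinite families $(3e,2e,e)$ and $(4e,3e,2e,e)$. The case $n \leq 10e$ depends on the computer calculation in \cite{M2}.

To prove Part \ref{factor} we mark a vector in one subspace of the flag and apply the decomposition theorem to the resulting map to $\C^n$. The closest earlier construction is that of Abreu-Nigro, who push forward to projective space \cite{AN2} and to partial flag varieties \cite{AN3}. McNulty \cite{M1} bounds the number of rows contributed by the summands in their decompositions. Here the marked subspace may have any dimension, every summand is constant on a coordinate subspace, and both factors have bounded numbers of rows. Part \ref{ribbon} was suggested by the work of Krob-Thibon \cite{KT}, in which ribbons are the characters of projective modules at $q=0$. Part \ref{dilate} extends Stembridge's treatment of rectangular monomial immanants \cite{St}.

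Section \ref{background} contains background. Section \ref{factorization} proves Part \ref{factor}, and Section \ref{permutation} proves Parts \ref{ribbon} and \ref{dilate}.

\section{Background} \label{background}
\subsection{Hecke characters}

Let $H$ be the Hecke algebra of $S_n$, with $T_i^2=(q-1)T_i+q$. Its Kazhdan-Lusztig basis is $K_w = \sum_{x \leq w} P_{x,w}(q)T_x$. Its irreducible characters are $\chi^\lambda$, normalized so that $\chi^{(n)}(T_i)=q$. Set
\[\ch(w) = \sum_{\lambda \vdash n} \chi^\lambda(K_w)\, s_\lambda .\]
Then $c_\lambda(w) = \langle \ch(w), m_\lambda \rangle$. We say a symmetric function {\em has at most $r$ rows} if every Schur function in its expansion does.

Let $d=(d_1,\ldots,d_r)$ be a sequence of nonnegative integers with sum $n$. Write $S_d$ for the Young subgroup, $K_d = \sum_{x \in S_d} T_x$, and $[d]! = \sum_{x \in S_d} q^{\ell(x)}$.

\begin{definition}
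Let $A$ be a double coset in $S_d \backslash S_n / S_d$ with longest element $w_A$. We say $A$ has type $d$, and define $\ch(A) = \ch(w_A)/[d]!$ and $c_\lambda(A) = \langle \ch(A), m_\lambda \rangle$.
\end{definition}

\begin{lemma} \label{rows}
Let $A$ have type $(d_1,\ldots,d_r)$.
\begin{enumerate}
\item \label{at most r} The function $\ch(A)$ has at most $r$ rows.
\item \label{sign} If $s_{(1^n)}$ occurs in $\ch(A)$ then each $d_i \leq 1$ and $w_A$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_{w_A}K_d = [d]!\,K_{w_A}$. The rank of $K_d$ on the irreducible module for $\lambda$ is the Kostka number of shape $\lambda$ and weight $d$, which is zero if $\ell(\lambda)>r$. This proves the first claim. The sign character vanishes on $K_w$ whenever $w$ has a descent, which proves the second.
\end{proof}

\begin{lemma} \label{runs}
If the maximal decreasing runs of $w$ have lengths $d=(d_1,\ldots,d_r)$ then $\ch(w)$ is an $\N[q]$-combination of the functions $\ch(A)$ with $A$ of type $d$.
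\end{lemma}

\begin{proof}
The hypothesis gives $K_wK_d = [d]!\,K_w$. The structure constants of the Kazhdan-Lusztig basis are nonnegative. Each basis element in $K_dK_w$ has all simple reflections of $S_d$ as both left and right descents. So $K_dK_w = \sum_A b_A K_{w_A}$ with $b_A \in \N[q]$. Characters take the same value on $K_dK_w$ and $K_wK_d$. Dividing by $[d]!$ gives $\ch(w) = \sum_A b_A\, \ch(A)$.
\end{proof}

\subsection{Lusztig varieties}

Let $V=\C^n$ and $G=GL(V)$. Let $T$ be the diagonal torus and $T^\circ \subseteq T$ the set of matrices with distinct eigenvalues. We identify $S_n$ with the permutation matrices. For $I \subseteq [n]=\{1,\ldots,n\}$, let $V_I$ be the corresponding coordinate subspace and $S_I$ the group of permutations of $I$. Sheaves have rational coefficients.

Let $\Fl_d$ be the variety of flags $0=F_0 \subseteq \cdots \subseteq F_r=V$ with $\dim F_i/F_{i-1}=d_i$. The $G$-orbits on $\Fl_d \times \Fl_d$ are indexed by the double cosets $A$ of type $d$, and they have connected stabilizers. Let $\IC_A$ be the intersection complex of the closure of the orbit $A$, normalized to be the constant sheaf in degree zero on that orbit. Define
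\[\alpha: T^\circ \times \Fl_d \rightarrow \Fl_d \times \Fl_d, \hspace{2em} \alpha(s,F)=(F,sF).\]

The map $(g,s,F) \mapsto (gF,gsF)$ is smooth, since it is the composite of the smooth maps $(g,s,F) \mapsto (gsg^{-1},gF)$ and $(x,F) \mapsto (F,xF)$. As $\IC_A$ is $G$-equivariant, it follows that $\alpha^*\IC_A$ is the intersection complex of its support. The fiber of this support over $s$ is the Lusztig variety $Y_A(s)$.

The group $S_n$ acts on $T^\circ \times \Fl_d$ by $u \cdot (s,F) = (usu^{-1},uF)$, and $\alpha$ is equivariant. Let $p$ be the projection to $T^\circ$.

\begin{proposition} \label{lusztig} {\bf (Lusztig, Abreu-Nigro)}
The sheaves $R^ip_*\alpha^*\IC_A$ are constant on $T^\circ$ and vanish for odd $i$. Let $IH^i(Y_A)$ be the space of sections, with its induced $S_n$-action. Then $\sum_i q^i\, IH^{2i}(Y_A)$ has Frobenius characteristic $\ch(A)$.
\end{proposition}

\begin{proof}
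For complete flags this is \cite[Theorem 1.5]{AN1}, which rests on \cite{L}; see also \cite{Tr}. In general $\IC_{w_A}$ is the pullback of $\IC_A$, and the complete flag variety is an iterated projective bundle over $\Fl_d$. The Chern classes of these bundles are $S_n$-invariant, so the projective bundle formula accounts for the factor $[d]!$.
\end{proof}

\section{The dot action on the intersection cohomology of $Y_A$} \label{factorization}

Fix $A$ of type $d=(d_1,\ldots,d_r)$ and fix $0 \leq k \leq r$. In Section \ref{supports} we write $IH^*(Y_A)$ as a sum of representations induced from subgroups $S_I \times S_{[n]-I}$. In Section \ref{signs} we restrict where sign representations can occur in them. In Section \ref{conclusion} we deduce the factorization.

\subsection{Splitting by supports} \label{supports}

Consider the vector bundle
\[E = \{(s,F,v) \in T^\circ \times \Fl_d \times V : v \in F_k\}\]
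and the proper map $\pi: E \rightarrow T^\circ \times V$ that forgets $F$. Let $\K_A$ be the derived direct image under $\pi$ of the pullback of $\alpha^*\IC_A$ to $E$. It is equivariant for $T \rtimes S_n$, where $T$ acts trivially on $T^\circ$.

\begin{proposition} \label{splitting}
There are vector spaces $M_I^j$ such that the perverse cohomology sheaves of $\K_A$ are
\[{}^pH^j(\K_A) = \bigoplus_{I \subseteq [n]} M_I^j \otimes \Q_{T^\circ \times V_I}[n+|I|].\]
The group $S_n$ acts on $\bigoplus_I M_I^j$ with $u M_I^j = M_{u(I)}^j$, and as $S_n$-modules
\begin{equation} \label{sum over I}
IH^i(Y_A) \cong \bigoplus_{I \subseteq [n]} M_I^{i+n+|I|}.
\end{equation}
\end{proposition}

\begin{proof}
By the decomposition theorem \cite{BBD}, the complex $\K_A$ is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple and $T$-equivariant. The $T$-orbits on $V$ are the open tori in the spaces $V_I$, and their stabilizers are connected. So each simple summand has the form $P \boxtimes \Q_{V_I}[|I|]$ for a simple perverse sheaf $P$ on $T^\circ$.

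By proper base change, the restriction of $\K_A$ to $T^\circ \times \{0\}$ is $Rp_*\alpha^*\IC_A$. A shift of $P$ is a direct summand of this complex, so $P$ is constant by Proposition \ref{lusztig}. This gives the first formula.

The decomposition of a semisimple perverse sheaf by supports is canonical, so $S_n$ permutes the summands as stated. The perverse filtration of $\K_A$ is $S_n$-equivariant, and it splits once the group action is forgotten. Restricting to $T^\circ \times \{0\}$ therefore gives an $S_n$-stable filtration of $IH^i(Y_A)$ whose associated graded is the right side of Equation \eqref{sum over I}. Representations of $S_n$ are semisimple, which completes the proof.
\end{proof}

Write $M_I = \bigoplus_j M_I^j$. It is a representation of $S_I \times S_{[n]-I}$.

\subsection{Sign representations} \label{signs}

Fix a nonempty set $J \subseteq [n]$. We compare $\K_A$ with the corresponding complexes for the smaller group $GL(V_J)$.

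Put $V'=V_J$ and $V''=V_{[n]-J}$. Let $L = GL(V') \times GL(V'')$ and $U = 1 + \mathrm{Hom}(V'',V')$. The orbits of $LU$ on $\Fl_d$ are indexed by the decompositions $d=d'+d''$, where $d'$ is the type of the flag $F \cap V'$. Fix one orbit $\Omega$. It contains the variety of split flags
\[X = \Fl_{d'}(V') \times \Fl_{d''}(V''),\]
and there is a retraction $\kappa: \Omega \rightarrow X$ that sends $F$ to the flags it induces on $V'$ and $V/V' \cong V''$. We also write $\kappa$ for its product with the identity of $T^\circ$. Define $\alpha_X: T^\circ \times X \rightarrow X \times X$ by $\alpha_X(s,F) = (F,sF)$.

The next lemma is a form of the restriction formula for character sheaves \cite{L}. We include the proof because we need it before integrating over $X$.

\begin{lemma} \label{restriction}
There is an $L$-equivariant complex $\mathcal{G}$ on $X \times X$ such that, up to a shift and $S_J$-equivariantly,
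\[R\kappa_! \left( \alpha^*\IC_A|_{T^\circ \times \Omega} \right) \cong \alpha_X^* \mathcal{G}.\]
\end{lemma}

\begin{proof}
The action map $U \times X \rightarrow \Omega$ is a surjection of vector bundles over $X$. So up to a shift we may pull back to $T^\circ \times U \times X$ and then take the compactly supported direct image along $U$. We have
\[\alpha(s,uF) = u \cdot \left(F, \; \theta_s(u)\, sF \right), \hspace{2em} \theta_s(u) = u^{-1}sus^{-1}.\]
The leading $u$ can be dropped because $\IC_A$ is $G$-equivariant. The map $\theta_s$ is linear on $\mathrm{Hom}(V'',V')$, with eigenvalues $s_i/s_j - 1$ for $i \in J$ and $j \notin J$. These are nonzero on $T^\circ$, so we may use $\theta_s(u)$ as the coordinate on $U$.

Now pull $\IC_A$ back to $U \times X \times X$ by $(u,F,\tilde{F}) \mapsto (F,u\tilde{F})$, and let $\mathcal{G}$ be the compactly supported direct image along $U$. It is $L$-equivariant, and base change gives the formula. Every map used is equivariant for $S_J \subseteq L$.
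\end{proof}

\begin{definition}
An $S_J$-equivariant complex on $T^\circ \times V_J$ has a {\em full sign} if a shift of $\sgn \otimes \Q_{T^\circ \times V_J}$ is an equivariant composition factor of its perverse cohomology. It has a {\em null sign} if the same holds for $\sgn \otimes \Q_{T^\circ \times \{0\}}$.
\end{definition}

If an iterated extension of complexes has a full sign then so does one of those complexes, by the long exact sequence of perverse cohomology. The same is true of null signs.

\begin{proposition} \label{no signs}
Suppose the sign representation of $S_J$ occurs in $M_I$.
\begin{enumerate}
\item If $J \subseteq I$ then $|J| \leq k$.
\item If $J \cap I = \emptyset$ then $|J| \leq r-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ be the restriction of $\K_A$ to $T^\circ \times V_J$. The sheaf $\Q_{V_I}$ restricts to $\Q_{V_{I \cap J}}$, and the perverse filtration of $\K_A$ splits. So Proposition \ref{splitting} shows that $\mathcal{R}$ has a full sign in the first case and a null sign in the second.

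Stratify $\Fl_d$ by the orbits $\Omega$. For $v \in V_J$, the condition $v \in F_k$ depends only on the flag $F'=F \cap V'$. By base change and Lemma \ref{restriction}, the complex $\mathcal{R}$ is an iterated extension of shifted direct images of complexes $\alpha_X^*\mathcal{G}$, taken from the varieties
\[\{(s,F',F'',v) \in T^\circ \times X \times V' : v \in F'_k\}.\]
The group $L$ has finitely many orbits on $X \times X$, with connected stabilizers. Hence $\mathcal{G}$ is an iterated extension of shifts of complexes $\IC_{A'} \boxtimes \IC_{A''}$, where $A'$ and $A''$ have types $d'$ and $d''$.

Integrate over $F''$ first. By Proposition \ref{lusztig} for $GL(V'')$, the factor $\IC_{A''}$ contributes a complex with constant cohomology sheaves, on which $S_J$ acts trivially. So $\mathcal{R}$ is an iterated extension of shifts of pullbacks of the complexes $\K_{A'}$ for $GL(V')$, formed with the same $k$ and $r$. One of these pullbacks has a full sign in the first case and a null sign in the second.

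In either case, Proposition \ref{splitting} for $A'$ shows that the sign representation of $S_J$ occurs in $IH^*(Y_{A'})$. By Lemma \ref{rows}.\ref{sign}, each $d'_i \leq 1$ and $A'$ is the diagonal orbit. So $Y_{A'}$ is the finite set of coordinate flags of type $d'$, and $\K_{A'}$ is a sum of constant sheaves supported on the coordinate subspaces $F'_k$. These satisfy
\[\dim F'_k = d'_1+\cdots+d'_k \leq k, \hspace{2em} \dim V'/F'_k = d'_{k+1}+\cdots+d'_r \leq r-k.\]
A full sign requires $F'_k=V'$, so $|J| \leq k$. A null sign requires $F'_k=0$, so $|J| \leq r-k$.
\end{proof}

\subsection{The factorization} \label{conclusion}

\begin{theorem} \label{parabolic factorization}
If $A$ has type $(d_1,\ldots,d_r)$ and $0 \leq k \leq r$ then $\ch(A)$ is an $\N[q]$-combination of products $s_\rho s_\sigma$ with $\ell(\rho) \leq k$ and $\ell(\sigma) \leq r-k$.
\end{theorem}

\begin{proof}
By Equation \eqref{sum over I}, each $IH^i(Y_A)$ is the sum over $m$ of the representations induced from $M_{[m]}^{i+n+m}$. Suppose the irreducible representation of $S_m \times S_{n-m}$ indexed by $(\rho,\sigma)$ occurs in $M_{[m]}$. If $\ell(\rho)>k$ then the branching rule gives a sign representation of $S_J$ for some $J \subseteq [m]$ of size $k+1$. This contradicts Proposition \ref{no signs}. In the same way $\ell(\sigma) \leq r-k$.
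\end{proof}

Theorem \ref{main}.\ref{factor} now follows from Lemma \ref{runs}.

The splittings for different $k$ need not have a common refinement, which is why this argument stops short of Haiman's conjecture. For instance, let $Y$ be the variety of complete flags in $\C^3$ with $sF_1 \subseteq F_2$. The two-dimensional irreducible representation occurs once in $H^2(Y)$. For $k=1$ it lies in the summands with $|I|=1$, and for $k=2$ in the summands with $|I|=2$. A common refinement indexed by nested pairs $I_1 \subseteq I_2$ would therefore contain the regular representation of $S_3$, but $H^2(Y)$ has dimension four.

\section{Permutation representations} \label{permutation}

\subsection{Ribbons}

For a composition $\beta$ with positive parts, the ribbon Schur function is
\begin{equation} \label{ribbon formula}
R_\beta = \sum_{\gamma} (-1)^{\ell(\beta)-\ell(\gamma)} h_\gamma ,
\end{equation}
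where $\gamma$ runs over the compositions obtained by merging adjacent parts of $\beta$. It is a skew Schur function, so it is Schur-positive. Each $h_\beta$ is a sum of ribbons.

\begin{lemma} \label{top row}
Suppose $f$ has at most $r$ rows and is a nonnegative combination of ribbons. Then the coefficient of $h_\lambda$ in $f$ is nonnegative whenever $\ell(\lambda)=r$.
\end{lemma}

\begin{proof}
Let $\nu$ be the decreasing rearrangement of $\beta$. The function $s_\nu$ occurs in $h_\beta$. It occurs in no other term of Equation \eqref{ribbon formula}, since those terms have fewer than $\ell(\beta)$ rows. Ribbons are Schur-positive, so every ribbon used in $f$ has $\ell(\beta) \leq r$. If $\ell(\lambda)=r$ then such a ribbon contributes to $h_\lambda$ only through the term $\gamma=\beta$.
\end{proof}

The lemma controls only partitions of maximal length. The next proposition turns every coefficient into one of this kind. Write $\lambda^+ = (\lambda_1+1,\ldots,\lambda_r+1)$ when $\ell(\lambda) \leq r$.

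\begin{proposition} \label{column}
For each $A$ of type $(d_1,\ldots,d_r)$ there are a double coset $A^+$ of type $(d_1+1,\ldots,d_r+1)$ and a number $N$ such that $c_{\lambda^+}(A^+) = q^N c_\lambda(A)$ for all $\lambda \vdash n$ with $\ell(\lambda) \leq r$.
\end{proposition}

\begin{proof}
The $q$-Schur algebra $S(r,n)$ has a canonical basis indexed by the $G$-orbits on pairs of $r$-step flags. Its simple modules $V_\mu$ are indexed by the partitions of $n$ with at most $r$ parts. The basis element for $A$ lies in the subalgebra $K_dHK_d$, where it is $K_{w_A}/[d]!$ up to a power of $q^{1/2}$. So its trace on $V_\mu$ is $\langle \ch(A), s_\mu \rangle$, up to a power of $q^{1/2}$ that is independent of $\mu$.

The modified quantum group of $\mathfrak{sl}_r$ surjects onto $S(r,n)$ for each $n$. Schiffmann-Vasserot proved that this map sends each canonical basis element either to a canonical basis element or to zero \cite{SV}. Choose a canonical basis element $b$ that maps to the element for $A$. The modules $V_\mu$ and $V_{\mu^+}$ pull back to the same module for the quantum group. Hence the image of $b$ in $S(r,n+r)$ is nonzero. It is the basis element for an orbit $A^+$, which has the stated type because its $\mathfrak{sl}_r$-weights are those of $A$. Taking traces of $b$ gives
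\[\langle \ch(A^+), s_{\mu^+} \rangle = q^N \langle \ch(A), s_\mu \rangle \hspace{2em} \textup{for all } \mu .\]

By Lemma \ref{rows}.\ref{at most r}, the pairing of $\ch(A)$ or $\ch(A^+)$ with a symmetric function depends only on the restriction of that function to $r$ variables. In $r$ variables, multiplication by $x_1 \cdots x_r$ sends $s_\mu$ to $s_{\mu^+}$ and $m_\lambda$ to $m_{\lambda^+}$. The claim follows.
\end{proof}

\begin{theorem} \label{ribbon criterion}
If $\ch(A^+)$ is a nonnegative combination of ribbons in each degree then $\ch(A)$ is $h$-positive. The same implication holds at $q=1$.
\end{theorem}

\begin{proof}
If $\ell(\lambda)>r$ then $m_\lambda$ vanishes in $r$ variables, so $c_\lambda(A)=0$. Otherwise $\lambda^+$ has exactly $r$ parts. Lemma \ref{rows}.\ref{at most r} and Lemma \ref{top row} show that $c_{\lambda^+}(A^+)$ is nonnegative. Now apply Proposition \ref{column}.
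\end{proof}

This proves Theorem \ref{main}.\ref{ribbon}, since each $h_\lambda$ is a sum of ribbons. For the claim about complete flags, note that at $q=1$ the function $\ch(A^+)$ is a positive multiple of $\ch(w_{A^+})$.

\subsection{Dilations}

In this section $q=1$, so $K_w$ lies in the group ring of $S_n$. A symmetric function $f$ of degree $n$ defines a class function by $f(x) = \langle f, p_\mu \rangle$, where $\mu$ is the cycle type of $x$. Extending linearly gives $f(K_w) = \langle \ch(w), f \rangle$. Call $f$ {\em positive} if $f(K_w) \geq 0$ for all $w$.

We use the following consequence of hyperbolic localization. It is due to Billey-Braden \cite{BB}, and it is the case $q=1$ of \cite[Corollary 3.9]{GH}. It also follows by iterating \cite[Theorem 3.2]{M1}.

\begin{proposition} \label{pattern} {\bf (Billey-Braden)}
Let $I_0,\ldots,I_{e-1}$ and $I'_0,\ldots,I'_{e-1}$ be two partitions of $[em]$ into sets of size $m$. If $x(I_j)=I'_j$ for all $j$, let $x_j \in S_m$ be obtained from $x|_{I_j}$ by numbering $I_j$ and $I'_j$ in increasing order. For each $w \in S_{em}$, the sum
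\[\sum_x P_{x,w}(1)\; x_0 \otimes \cdots \otimes x_{e-1}\]
over these $x$ is a nonnegative combination of elements $K_{u_0} \otimes \cdots \otimes K_{u_{e-1}}$.
\end{proposition}

\begin{theorem} \label{plethysm}
If $f(z_1,z_2,\ldots)$ is positive then so is $f^{(e)} = f(z_1^e,z_2^e,\ldots)$.
\end{theorem}

\begin{proof}
Let $f$ have degree $m$. We have $\langle f^{(e)}, p_{e\mu} \rangle = e^{\ell(\mu)} \langle f,p_\mu \rangle$, and $f^{(e)}$ is orthogonal to all other power sums.

Consider the ordered partitions $(I_j)_{j \in \mathbb{Z}/e}$ of $[em]$ with $x(I_j)=I_{j+1}$ for all $j$. There are $e^{\ell(\mu)}$ of them if $x$ has cycle type $e\mu$, and there are none if some cycle length is not divisible by $e$. For each of them, the restriction of $x^e$ to $I_0$ has cycle type $\mu$ and corresponds to $x_{e-1} \cdots x_0 \in S_m$. It follows that
\[f^{(e)}(K_w) = \sum_{(I_j)} \; \sum_{x:\; x(I_j)=I_{j+1}} P_{x,w}(1)\, f(x_{e-1} \cdots x_0).\]
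By Proposition \ref{pattern}, each inner sum is a nonnegative combination of the numbers $f(K_{u_{e-1}} \cdots K_{u_0})$. A product of Kazhdan-Lusztig basis elements is a nonnegative combination of Kazhdan-Lusztig basis elements, so these numbers are nonnegative.
\end{proof}

Since $m_\lambda^{(e)} = m_{e\lambda}$, this proves Theorem \ref{main}.\ref{dilate}.

\end{document}
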